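\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bS{\mathbb S}
\def\Oka{\mathcal O}
\def\cP{\mathcal P}
\def\cE{\mathcal E}
\def\ii{\mathrm i}
\def\Rep{\operatorname{Re}}

\begin{document}

\title[Sharp conditions in the mixed Cauchy problem]{Sharp conditions for the
mixed Cauchy problem with data on elliptic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed Cauchy problem $L(Pq)=f$, where $L$ is a holomorphic
operator with principal part $\Delta^p$ and $P$ is an elliptic form of degree
$2p$. Ebenfelt and Render proved that it is well posed if $L-\Delta^p$ has order
at most $p$. We show that it is well posed for all $P$ if and only if $L$
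satisfies a Levi condition, which permits terms of every order below $2p$. It is
well posed for all $L$ if and only if $P$ is the $p$th power of a quadratic
form. There are no other well posed pairs $(L,P)$ if $p\le2$ or if $L$ has
constant coefficients. For every $p\ge3$ there are others with variable
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $p\ge1$. For $x\in\bC^n$ we put $\Sigma(x):=x_1^2+\dots+x_n^2$,
$D_j:=\partial/\partial x_j$ and $\Delta:=\Sigma(D)$. We shall be concerned with
operators
\begin{equation}\label{defL}
L=\Delta^p+\sum_{|\alpha|\le k_0}a_\alpha(x)D^\alpha,\qquad k_0\le 2p-1,
\end{equation}
whose coefficients belong to the space $\Oka(\Omega)$ of holomorphic functions
in a domain $0\in\Omega\subset\bC^n$. The \emph{mixed Cauchy problem} with
\emph{divisor} $P\in\Oka(\Omega)$ asks for a solution of $Lu=f$ that is
divisible by $P$. Thus null data are prescribed on each component of $\{P=0\}$
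according to its multiplicity. Writing $u=Pq$, we obtain the equation
\begin{equation}\label{mixed}
L(Pq)=f.
\end{equation}
The pair $(L,P)$ is called \emph{well posed} if every domain
$0\in U\subset\Omega$ contains a domain $0\in U'$ such that \eqref{mixed} has
exactly one solution $q\in\Oka(U')$ for each $f\in\Oka(U)$. Our divisors will
mostly be taken from the open convex cone $\cE$ of \emph{elliptic} forms, i.e.\
real homogeneous polynomials of degree $2p$ that are positive on
$\bR^n\setminus\{0\}$.

The main theorem of Ebenfelt and Render \cite{ER1} states that $(L,P)$ is well
posed for all $P\in\cE$ if $k_0\le p$. (They allow a power of any nondegenerate
quadratic form $B$ as principal symbol, together with a $B$-elliptic divisor. A
linear change of variables reduces this to the present situation, so our results
apply in that setting as well.) For the particular divisor $\Sigma^p$, earlier
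work of Ebenfelt and Shapiro \cite{ES} allows $k_0\le3p/2$; see the discussion
in \cite[Section 2]{ER1}. If $n=2$, then $\Sigma^p$ is a monomial in
characteristic coordinates, and for this divisor the classical theory of the
Goursat problem \cite[Theorem 9.4.2]{Ho} allows $k_0=2p-1$. Later work has dealt
with unions of real lines in the plane and $k_0=0$ \cite{ER2}, and with Fischer
decompositions of entire functions \cite{AR}. As far as we know, the bounds $p$
and $3p/2$ have been neither improved nor shown to be sharp.

We shall determine all operators \eqref{defL} that are well posed with every
elliptic divisor, and all elliptic divisors that are well posed with every
operator \eqref{defL}. In particular, we find the optimal $k_0$ for each
$P\in\cE$. The condition on $L$ that appears is familiar from the $C^\infty$
theory of hyperbolic operators with multiple characteristics (see \cite{MO}). A
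condition of the same kind was studied by Hasegawa \cite{Ha} for the $C^\infty$
Goursat problem with data on two hyperplanes. Here it decides whether a power
series converges.

The results are formulated in Section \ref{results} and illustrated in Section
\ref{examples}. Section \ref{determinant} treats an auxiliary eigenvalue problem
in one variable. Section \ref{estimates} contains two estimates for homogeneous
polynomials, from which the existence statements are derived in Section
\ref{convergence}. After some preparations in Section \ref{cone}, we prove a
general necessary condition (Theorem \ref{necessary}) in Section
\ref{divergence} and deduce the remaining statements from it.

\section{Main results}\label{results}

We shall say that $L$ satisfies the \emph{Levi condition} if
\begin{equation}\label{levi}
L=\Delta^p+\sum_{j=1}^pA_j(x,D)\Delta^{p-j},\qquad
\operatorname{ord}A_j\le j .
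\end{equation}
Equivalently, $\sum_{|\alpha|=2p-j}a_\alpha(x)\xi^\alpha$ is divisible by
$\Sigma(\xi)^{p-j}$ for $1\le j\le p-1$. The operators in \cite{ER1} are those
of the form \eqref{levi} with $A_1=\dots=A_{p-1}=0$.

For all the pairs considered below, \eqref{mixed} has a unique formal power
series solution. We call $(L,P)$ \emph{divergent} if, for some entire function
$f$, this series converges in no neighborhood of $0$. A divergent pair is not
well posed. We begin with the characterization of the operators.

\begin{theorem}\label{mainL}
Let $L$ be given by \eqref{defL} with $k_0=2p-1$. Then $(L,P)$ is well posed for
all $P\in\cE$ if and only if $L$ satisfies the Levi condition. More precisely:

{\rm(a)} If $L$ satisfies the Levi condition, then $(L,P)$ is well posed for
every $P\in\Oka(\Omega)$ whose homogeneous expansion is $P_{2p}+P_{2p+1}+\cdots$
with $\Rep P_{2p}>0$ on $\bR^n\setminus\{0\}$.

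{\rm(b)} If it does not, then $(L,P)$ is divergent for all $P\in\cE$ outside a
proper real-analytic subset of $\cE$.
\end{theorem}

The next theorem describes what happens for a fixed divisor.

\begin{theorem}\label{mainP}
Let $P\in\cE$, and let $L$ be given by \eqref{defL} with $k_0=2p-1$.

{\rm(a)} If $P$ is the $p$th power of a quadratic form, then $(L,P)$ is well
posed.

{\rm(b)} Suppose that $P$ is not such a power, and that $p=2$ or $L$ has
constant coefficients. Then $(L,P)$ is well posed if $L$ satisfies the Levi
condition, and divergent otherwise.
\end{theorem}

Since $\Delta^p+D_1^{p+1}$ violates the Levi condition for $p\ge2$, we obtain
the optimal order.

\begin{corollary}\label{order}
Let $P\in\cE$. The largest $k_0$ such that $(L,P)$ is well posed for all
operators \eqref{defL} is $2p-1$ if $P$ is the $p$th power of a quadratic form,
and is $p$ in all other cases.
\end{corollary}

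Theorem \ref{mainP}(a) is a special case of the following result, in which the
principal part may have variable coefficients and need not be a power of a
second order operator.

\begin{theorem}\label{mainQ}
Let $L=\sum_{|\alpha|\le2p}a_\alpha(x)D^\alpha$ with $a_\alpha\in\Oka(\Omega)$,
and suppose that $Q(\xi):=\sum_{|\alpha|=2p}a_\alpha(0)\xi^\alpha$ has positive
real part on $\bR^n\setminus\{0\}$. Let $\psi\in\Oka(\Omega)$ be the sum of a
positive definite real quadratic form and terms of higher order. Then
$(L,\psi^p)$ is well posed.
\end{theorem}

It is natural to expect Theorem \ref{mainP}(b) to hold for variable coefficients
and all $p$. Example \ref{exception} shows that this is false for every $p\ge3$.
We do not classify these exceptional pairs. In particular, we do not know
whether they occur when $P$ has no repeated factor.

\section{Examples and applications}\label{examples}

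\begin{example}{\rm
Let $P=x_1^4+\dots+x_n^4$, and let $L$ be any operator with principal part
$\Delta^2$. By Theorem \ref{mainP}, the pair $(L,P)$ is well posed exactly when
the third order part of $L$ has the form $\sum_jb_j(x)D_j\Delta$. Thus
$\Delta^2+D_1\Delta$ gives a well posed problem and $\Delta^2+D_1^3$ a divergent
one. Both operators are well posed with the divisor $(\sum_jjx_j^2)^2$.}
\end{example}

\begin{example}\label{exception}{\rm
Let $p\ge3$, and let $\psi$ be a positive definite quadratic form that is not a
multiple of $\Sigma$. Then $P:=\Sigma\psi^{p-1}\in\cE$ is not a $p$th power. Put
\[
\mathcal M:=\Sigma(x)\Delta+2p\,(2x\cdot\nabla+n+2p-2),\qquad
L:=\Delta^p+\mathcal MD_1^{2p-3}.
\]
The terms of order $2p-1$ in $L$ have the symbol
$\Sigma(x)\Sigma(\xi)\xi_1^{2p-3}$, so the Levi condition fails. From
$[\Delta,\Sigma]=4x\cdot\nabla+2n$ we get
$\Delta^p(\Sigma v)=\mathcal M\Delta^{p-1}v$, and therefore
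\[
L(Pq)=\mathcal ML'(\psi^{p-1}q),\qquad
L'v:=\Delta^{p-1}v+D_1^{2p-3}(\Sigma v).
\]
The pair $(L',\psi^{p-1})$ is well posed by Theorem \ref{mainP}(a). By
\eqref{laplace} below, $\mathcal M$ multiplies each term in the Gau\ss{}
decomposition of a homogeneous polynomial by a number $\ge1$. Hence
$\mathcal M^{-1}$ exists on formal series and does not increase the
$L^2(\bS^{n-1})$-norms of their homogeneous parts. It follows that $(L,P)$ is
well posed.}
\end{example}

\section{A special determinant}\label{determinant}

Let $p\ge2$, and consider the ordinary differential operators
\begin{equation}\label{ode}
\Lambda_\mu=\partial_t^p+\sum_{j=2}^p\sum_{k=1}^{j-1}\mu^kb_{jk}(t)
\partial_t^{p-j},\qquad\mu\in\bC,
\end{equation}
where the $b_{jk}$ are polynomials, not all zero. Let $\omega$ be a monic
polynomial of degree $p$. We call $\mu$ an \emph{eigenvalue} of
$(\Lambda,\omega)$ if $\Lambda_\mu g=0$ has an entire solution $g\ne0$ that is
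divisible by $\omega$. Let $g_i=t^i+O(t^p)$, $0\le i<p$, be solutions of
$\Lambda_\mu g=0$, and let $F(\mu,\omega)$ be the determinant of their
remainders modulo $\omega$ in the basis $1,t,\dots,t^{p-1}$. By Hermite's
integral formula for the remainder, $F$ is entire in $\mu$ and in the
coefficients of $\omega$. Its zeros in $\mu$ are the eigenvalues, and
$F(0,\omega)=1$.

\begin{proposition}\label{eigen}
{\rm(i)} If $F(\cdot,\omega)\not\equiv1$, then $(\Lambda,\omega)$ has an
eigenvalue.

{\rm(ii)} We have $F(\cdot,\omega)\not\equiv1$ for some $\omega$ with all zeros
in the open unit disk.

{\rm(iii)} Suppose that $p=2$, or that the $b_{jk}$ are constants and $k/j$ has
the same value $\kappa$ whenever $b_{jk}\ne0$. Then
$F(\cdot,\omega)\not\equiv1$ for every $\omega$ with at least two distinct
zeros.
\end{proposition}

\begin{proof}
(i) Put $R=1+|\mu|^{1-1/p}$. For $t$ in a fixed disk the coefficient of
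$\partial_t^{p-j}$ is $O(R^j)$. Hence $(g,g'/R,\dots,g^{(p-1)}/R^{p-1})$ solves
a first order system with matrix $O(R)$. By Gronwall's inequality,
$F(\cdot,\omega)$ has order less than one. Such a function is constant if it has
no zeros.

(ii) Otherwise $\det(g_i(t_j))=\prod_{j<j'}(t_{j'}-t_j)$ for all
$t_1,\dots,t_p$ in the disk. Regarding $t_1$ as the variable, we see that
$\Lambda_\mu$ annihilates $(t-t_2)\cdots(t-t_p)$ for distinct $t_2,\dots,t_p$.
So it annihilates all polynomials of degree less than $p$, and all $b_{jk}$
vanish.

(iii) We first treat constant coefficients. For $\mu=s^{1/\kappa}$, $s>0$, the
characteristic roots are $s\gamma_1,\dots,s\gamma_p$ with fixed numbers
$\gamma_i$. These have sum zero and are not all zero, so they are not all equal.
For $I\subset\{1,\dots,p\}$ let $N(I)$ be the number of pairs $i<i'$ in $I$ with
$\gamma_i\ne\gamma_{i'}$, and let $N:=N(\{1,\dots,p\})$. Consider the usual
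basis $t^{m_i}\exp(s\gamma_it)$ of solutions. Its Wronskian at $0$ is a nonzero
multiple of $s^N$. The Wronskian of the functions with $i\in I$ is obtained by
applying $\prod_{i\in I}(\partial/\partial\xi_i)^{m_i}$ to
\[
\exp\Big(t\sum_{i\in I}\xi_i\Big)\prod_{i<i'\text{ in }I}(\xi_{i'}-\xi_i)
\]
and setting $\xi_i=s\gamma_i$. For fixed $t$ it is therefore an exponential in
$s$ times a polynomial in $s$ of degree at most $N(I)$.

Up to a nonzero constant, $s^NF$ is the determinant of the Hermite interpolation
data of this basis at the zeros of $\omega$. Group the rows according to the
$r\ge2$ distinct zeros and use Laplace's expansion. The result is a sum of
products of Wronskians over partitions $I_1,\dots,I_r$ of $\{1,\dots,p\}$ into
nonempty sets. Each partition separates some pair with
$\gamma_i\ne\gamma_{i'}$, so $N(I_1)+\dots+N(I_r)<N$. Thus $s^NF$ is a linear
combination of functions $s^k\exp(\gamma s)$ with $k<N$, and it cannot equal
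$s^N$.

Now let $p=2$. We adapt an arithmetic argument that Boyarchenko used for moments
of polynomials (see \cite{Z}). After an affine change of $t$ and a rescaling of
$\mu$, we may assume that $\omega=t(t-1)$ and that $b_{21}$ is monic, say of
degree $r-2$. Then $F=\sum_k(-\mu)^ky_k(1)$, where
\[
y_0=t,\qquad y_k''=b_{21}y_{k-1},\quad y_k(0)=y_k'(0)=0\quad(k\ge1).
\]
The polynomial $y_k$ has degree $kr+1$. Let $\mathcal R\subset\bC$ be the ring
generated by the coefficients of $b_{21}$, and suppose that $\ell=kr+1$ is a
prime. In the computation of $y_k$ we divide by $\ell$ once, in the leading
coefficient, and otherwise only by smaller positive integers. Hence
\[
y_k(1)=\frac1{\ell N_1}+\frac{\zeta}{N_2}
\]
with $\zeta\in\mathcal R$ and integers $N_1,N_2$ prime to $\ell$. If $y_k(1)=0$,
then $N_2\in\ell\mathcal R$, so $\ell$ is a unit in $\mathcal R$. Only finitely
many primes are units in $\mathcal R$. Indeed, the Nullstellensatz gives a
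homomorphism $\mathcal R\to\overline{\mathbb Q}$, and its image is integral over
$\mathbb Z[1/N_0]$ for some $N_0$. By Dirichlet's theorem there are infinitely
many primes of the form $kr+1$. Therefore $F$ is not constant.
\end{proof}

\section{Basic estimates for homogeneous polynomials}\label{estimates}

Let $\cP_m$ be the space of homogeneous polynomials of degree $m$, and let
$\|\cdot\|$ be the $L^2$-norm for the normalized measure on the real unit sphere
$\bS^{n-1}$. On each $\cP_m$ this is a multiple of the real Fischer norm of
\cite{R,ER1}. The letters $C,c$ denote positive constants that do not depend on
the degrees and may change from line to line.

Each $u\in\cP_m$ has a Gau\ss{} decomposition $u=\sum_s\Sigma^sh_{m-2s}$ with
harmonic $h_l\in\cP_l$. Its terms are orthogonal, and
\begin{equation}\label{laplace}
\Delta(\Sigma^sh_{m-2s})=2s(2m-2s+n-2)\Sigma^{s-1}h_{m-2s}.
\end{equation}
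On the sphere, the radial derivative of $u$ is $mu$, and the tangential gradient
has squared norm at most $m(m+n-2)\|u\|^2$. Hence
\begin{equation}\label{elementary}
\|x_iu\|\le\|u\|,\qquad\|D_iu\|\le\sqrt n\,m\|u\|.
\end{equation}
By iteration, the sum of the moduli of the coefficients of $u$ lies between
$\|u\|$ and $n^{3m/2}\|u\|$. So a series $\sum q_m$ with $\|q_m\|=O(C^m)$
converges in a neighborhood of $0$ in $\bC^n$ that depends only on $C$, and
every convergent series satisfies such a bound.

For $0\le j\le p$ we introduce the stronger norms
\[
\|u\|_j^2:=\sum_s\big((s+1)(m+1)\big)^{2j}\|h_{m-2s}\|^2 .
\]
By \eqref{laplace}, $\Delta^j$ annihilates the terms with $s<j$. On the sphere
it multiplies the others by numbers comparable to $((s+1)(m+1))^j$. Thus
\begin{equation}\label{graph}
\|u\|_j\asymp\|\Delta^ju\|+(m+1)^j\|u\|,\qquad
(m+1)\|u\|_{j-1}\le\|u\|_j\quad(j\ge1).
\end{equation}

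\begin{proposition}\label{first}
Let $P\in\cP_{2p}$ have positive real part on $\bS^{n-1}$. Then, for all $m$ and
$u\in\cP_m$,
\[
\|x_iu\|_p\le C\|u\|_p,\qquad\|u\|_p\le C\|\Delta^p(Pu)\|.
\]
\end{proposition}

\begin{proof}
For a fixed homogeneous polynomial $a$ we have
$\Delta^p\circ a=\sum_k\binom pk(\operatorname{ad}\Delta)^k(a)\,\Delta^{p-k}$,
where $(\operatorname{ad}\Delta)^k(a)$ is an operator of order at most $k$. By
\eqref{elementary} and \eqref{graph},
\begin{equation}\label{commutator}
\|\Delta^p(au)-a\Delta^pu\|\le C_a(m+1)\|u\|_{p-1}.
\end{equation}
The choice $a=x_i$ gives the first assertion.

On the sphere, $u$ is orthogonal to the terms with $s<p$ in the Gau\ss{}
decomposition of $Pu$, since these are spherical harmonics of degree greater
than $m$. The sum of the other terms has norm at most
$C(m+1)^{-p}\|\Delta^p(Pu)\|$. As $\Rep\langle Pu,u\rangle\ge c\|u\|^2$, we get
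\begin{equation}\label{ERest}
(m+1)^p\|u\|\le C\|\Delta^p(Pu)\|.
\end{equation}
(For $P\in\cE$ this is the key estimate of \cite{ER1}, which goes back to
\cite{R}.) Since $|P|\ge c$ on the sphere, \eqref{graph}, \eqref{commutator} and
\eqref{ERest} yield
\[
\|u\|_p\le C\|\Delta^p(Pu)\|+C(m+1)\|u\|_{p-1}.
\]
For each $\varepsilon>0$ we have
$(s+1)^{p-1}\le\varepsilon(s+1)^p+C_\varepsilon$, and hence
$(m+1)\|u\|_{p-1}\le\varepsilon\|u\|_p+C_\varepsilon(m+1)^p\|u\|$. It remains to
choose $\varepsilon$ small and to use \eqref{ERest} once more.
\end{proof}

For Theorem \ref{mainQ} we need a different norm. Let $B$ be the unit ball in
$\bR^n$, and define for $u\in\cP_m$
\[
[u]:=\min\{\|u+g\|_{L^2(B)}\colon g\text{ a polynomial of degree less than }m\}.
\]
Then
\begin{equation}\label{quotient}
[x_iu]\le[u],\qquad C^{-m-1}\|u\|\le[u]\le C\|u\|.
\end{equation}
Only the lower bound needs comment. For $\theta\in\bS^{n-1}$, the number
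$u(\theta)$ is the coefficient of $r^m$ in $(u+g)(r\theta)$. Expansion in
Legendre polynomials bounds it by $C^{m+1}$ times the norm of this function of
$r$ in $L^2(1/2,1)$. We then square and integrate over $\theta$.

In this norm no derivatives are lost. The proof uses the classical fact that the
Dirichlet problem in a ball has polynomial solutions for polynomial data (cf.\
\cite{KS}).

\begin{proposition}\label{second}
Let $Q\in\cP_{2p}$ have positive real part on $\bS^{n-1}$. Then
$u\mapsto Q(D)(\Sigma^pu)$ is a bijection of each $\cP_m$, and
\[
[D^\alpha(\Sigma^pu)]\le C\,[Q(D)(\Sigma^pu)],\qquad|\alpha|\le2p,\quad
u\in\cP_m.
\]
\end{proposition}

\begin{proof}
Suppose that $v\in C^\infty(\overline B)$ and that its derivatives of order less
than $p$ vanish on $\partial B$. The a priori estimate for the Dirichlet problem
for a strongly elliptic operator \cite{ADN} states that
\[
\|v\|_{H^{2p}(B)}\le C\big(\|Q(D)v\|_{L^2(B)}+\|v\|_{L^2(B)}\big).
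\]
The last term may be omitted, since Plancherel's theorem and Poincar\'e's
inequality give $(-1)^p\Rep\int_B\overline v\,Q(D)v\ge c\|v\|_{L^2(B)}^2$. In
particular, $g\mapsto Q(D)((\Sigma-1)^pg)$ is injective, hence bijective, on the
polynomials of degree at most $m$. Taking parts of degree $m$, we see that
$u\mapsto Q(D)(\Sigma^pu)$ is surjective, hence bijective, on $\cP_m$.

Given $u$, put $f=Q(D)(\Sigma^pu)$, and add terms of lower degree to obtain
$\tilde f$ with $\|\tilde f\|_{L^2(B)}=[f]$. Solve $Q(D)v=\tilde f$ with
$v=(\Sigma-1)^pg$ and $\deg g\le m$. The part of degree $m$ of $g$ must be $u$.
So $D^\alpha v$ equals $D^\alpha(\Sigma^pu)$ plus terms of lower degree, and
\[
[D^\alpha(\Sigma^pu)]\le\|D^\alpha v\|_{L^2(B)}\le C\|\tilde f\|_{L^2(B)}=C[f].
\qedhere
\]
\end{proof}

\section{Convergence of formal solutions}\label{convergence}

We write $L(Pq)=\sum_{d\ge0}T_dq$, where $T_d$ maps each $\cP_k$ into
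$\cP_{k+d}$. In the situations of Section \ref{results}, $T_0$ is bijective by
Proposition \ref{first} or \ref{second}. So \eqref{mixed} has a unique formal
solution, determined by
\begin{equation}\label{recursion}
T_0q_k=f_k-\sum_{d=1}^kT_dq_{k-d}.
\end{equation}
We shall repeatedly use the following implication for sequences of nonnegative
numbers, which is proved by induction:
\begin{equation}\label{induction}
\gamma_r\le\gamma'_r+\sum_{d=1}^rC^d\gamma_{r-d}\ \ (0\le r\le N)
\quad\Longrightarrow\quad
\gamma_N\le\sum_{d=0}^N(2C)^d\gamma'_{N-d}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{mainQ} and \ref{mainP}{\rm(a)}]
By the holomorphic Morse lemma, there is a change of variables with real linear
part that turns $\psi$ into $\Sigma$. It preserves the hypothesis on $Q$, so we
may assume $\psi=\Sigma$. Let $a_{\alpha,i}$ be the part of degree $i$ of
$a_\alpha$. Then
\[
T_du=\sum_{i+2p-|\alpha|=d}a_{\alpha,i}D^\alpha(\Sigma^pu).
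\]
The moduli of the coefficients of $a_{\alpha,i}$ have sum at most $C^{i+1}$.
Hence \eqref{quotient} and Proposition \ref{second} give $[T_du]\le C^d[T_0u]$
for $d\ge1$. By \eqref{recursion} and \eqref{induction},
\[
\|q_k\|=\|\Sigma^pq_k\|\le C^{k+1}[T_0q_k]\le
C^{k+1}\sum_{d=0}^k(2C)^d[f_{k-d}].
\]
Given $U$, there is $R>0$ such that $[f_m]=O(R^{-m})$ for all $f\in\Oka(U)$.
Thus $q$ converges in a ball $U'\subset U$ that does not depend on $f$.
\end{proof}

Now let $L$ be given by \eqref{defL}. The Taylor expansions of the $a_\alpha$
and the Gau\ss{} decompositions of the $\xi^\alpha$ lead to a unique
representation
\begin{equation}\label{normal}
L=\Delta^p+\sum_{i\ge0}\ \sum_{j=1}^p\ \sum_{l=0}^{2j-1}A_{ijl}(x,D)\Delta^{p-j}.
\end{equation}
Here $A_{ijl}(x,\xi)$ is homogeneous of degree $i$ in $x$, and harmonic and
homogeneous of degree $l$ in $\xi$. The moduli of its coefficients have sum at
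most $C^{i+1}$. We assign to it the \emph{weight} $d(i,j,l):=i+2j-l\ge i+1$. The
Levi condition says that $l\le j$ whenever $A_{ijl}\ne0$. In that case we put
$\sigma:=0$, and otherwise
\[
\sigma:=\max\Big\{\frac{l-j}{d(i,j,l)}\colon A_{ijl}\ne0\Big\}>0.
\]
The maximum is attained by finitely many terms, which we call \emph{extremal}.

\begin{proposition}\label{apriori}
Let $L$ be given by \eqref{defL}, and let $P$ be as in Theorem
\ref{mainL}{\rm(a)}. For $f\in\cP_m$, the formal solution of \eqref{mixed} is
$\sum_{N\ge0}q_{m+N}$, where
\[
\|q_{m+N}\|\le C^{N+1}(m+N+1)^{\sigma N}\|f\|.
\]
\end{proposition}

\begin{proof}
For $d\ge1$ and $u\in\cP_k$, the polynomial $T_du$ is the sum of
$\Delta^p(P_{2p+d}u)$ and the $O(d)$ terms $A_{ijl}\Delta^{p-j}(P_{2p+d'}u)$
with $d(i,j,l)+d'=d$. Proposition \ref{first} gives
$\|P_{2p+d'}u\|_p\le C^{d'+1}\|T_0u\|$ for all $d'\ge0$. By \eqref{elementary}
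and \eqref{graph},
\[
\|A_{ijl}\Delta^{p-j}v\|\le C^{i+1}(k'+1)^{l-j}\|v\|_p,\qquad v\in\cP_{k'}.
\]
Since $l-j\le\sigma d$ for the nonzero terms, we find
$\|T_du\|\le C^d(k+d+1)^{\sigma d}\|T_0u\|$. Now apply \eqref{induction} to
$\gamma_r=(m+N+1)^{-\sigma r}\|T_0q_{m+r}\|$ and use \eqref{ERest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainL}{\rm(a)}]
Here $\sigma=0$. By linearity, $\|q_k\|\le\sum_{m\le k}C^{k-m+1}\|f_m\|$, and we
conclude as in the proof of Theorem \ref{mainQ}.
\end{proof}

\section{Operators acting along the null cone}\label{cone}

Let $V$ be the set of vectors $e=(\theta_1-\ii\theta_2)/2$, where
$\theta_1,\theta_2\in\bR^n$ are orthonormal. Every $\xi\ne0$ on the null cone
$\{\Sigma=0\}$ is $\sqrt2\,|\xi|$ times an element of $V$. Fix $e\in V$, and
rotate the coordinates so that $\theta_1,\theta_2$ are the first two basis
vectors. Put $z=x_1+\ii x_2$ and $y=(x_3,\dots,x_n)$. We also regard $y$ as a
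vector in $\bC^n$; it is absent if $n=2$. The points of the null cone with $z=1$
are
\[
\nu(y):=e+y-\Sigma(y)\bar e.
\]
For $u=\sum_s\Sigma^sh_{k-2s}\in\cP_k$ we define the polynomial
\[
\Phi u(t,y):=\sum_st^sh_{k-2s}(\nu(y)).
\]

\begin{proposition}\label{chart}
For $u\in\cP_k$ and $|t|\le1$,
\begin{equation}\label{sup}
|\Phi u(t,y)|\le(k+1)^n(1+|y|^2)^k\|u\|.
\end{equation}
If $u=\Sigma^sh$, where $h$ is harmonic of degree $l=k-2s\ge2$, then
$\Phi(xu)=X(k)\Phi u$, $\Phi(\nabla u)=Y(k)\Phi u$ and
$\Phi(\Delta u)=Z(k)\Phi u$. Here, for $\phi=\phi(y)$,
\begin{align*}
X(k)(t^s\phi)&:=t^s\nu\phi+\frac{t^{s+1}G\phi}{2l+n-2},\\
Y(k)(t^s\phi)&:=2st^{s-1}\nu\phi+\Big(1+\frac{2s}{2l+n-2}\Big)t^sG\phi,\\
Z(k)(t^s\phi)&:=2s(2k-2s+n-2)t^{s-1}\phi,\\
G\phi&:=2\bar e\,(l-y\cdot\nabla_y)\phi+\nabla_y\phi
-\frac{\nu\,\Delta_y\phi}{2l+n-4}.
\end{align*}
\end{proposition}

The operators $X$, $Y$ and $G$ have $n$ components. Up to normalization, $G$ is
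the operator on the cone used by Bargmann and Todorov \cite{BT}.

\begin{proof}
Let $h\in\cP_l$ be harmonic. Its value at a point of $V$ is the $l$th Fourier
coefficient of its restriction to the corresponding great circle. It is thus
bounded by $\max_{\bS^{n-1}}|h|\le\sqrt{n_l}\,\|h\|$, where $n_l$ is the
dimension of the space of such $h$. Moreover, $\sqrt2\,|\nu(y)|\le1+|y|^2$ and
$\sum_sn_{k-2s}=\dim\cP_k$. So \eqref{sup} follows from the Cauchy--Schwarz
inequality.

Let $\phi=h\circ\nu$. Where $z\ne0$ we can write $h=z^l\phi(y/z)+\Sigma\tilde h$,
with $\tilde h$ holomorphic and homogeneous of degree $l-2$. At $\nu(y)$ the
equation $\Delta h=0$ reads $\Delta_y\phi+2(2l+n-4)\tilde h=0$. Since
$\nabla z=2\bar e$, we obtain $(\nabla h)\circ\nu=G\phi$. The formula for $X$
follows because $xh-\Sigma\nabla h/(2l+n-2)$ is harmonic. The formula for $Y$
then follows from $\nabla u=2s\Sigma^{s-1}xh+\Sigma^s\nabla h$, and that for $Z$
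is \eqref{laplace}.
\end{proof}

We shall use these formulas also for complex $k$. On each monomial, $X(k)$,
$Y(k)/k$ and $Z(k)/k$ tend as $k\to\infty$ to
\[
X_0:=\nu(y)+t\bar e,\qquad Y_0:=2\bar e,\qquad Z_0:=4\partial_t.
\]
All these operators change the total degree of a monomial in $(t,y)$ by at most
$2$.

\section{Divergence of formal solutions}\label{divergence}

Throughout this section $P\in\cE$, and $L$ violates the Levi condition. For
$e\in V$ put $P_e(t):=P(e+t\bar e)$. Since $t^{-p}P_e(t)>0$ for $|t|=1$, the
Fej\'er--Riesz theorem gives
\begin{equation}\label{fejer}
P_e(t)=c\prod_{j=1}^p(t-t_j)(1-\bar t_jt),\qquad|t_j|<1.
\end{equation}
We define $\omega_e(t):=\prod_j(t-t_j)$ and
\[
\Lambda^e_\mu:=\partial_t^p+\sum_{\text{extremal terms}}4^{-j}\mu^{l-j}
A_{ijl}(e+t\bar e,2\bar e)\,\partial_t^{p-j}.
\]
Unless the sum vanishes identically, this operator has the form \eqref{ode}.

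\begin{theorem}\label{necessary}
If $(\Lambda^e,\omega_e)$ has an eigenvalue for some $e\in V$, then $(L,P)$ is
divergent.
\end{theorem}

The operator $\Lambda^e_\mu$ describes the recursion \eqref{recursion} when the
degree $m$ of $f$ tends to infinity and the number $N$ of steps is fixed.
Convergence of the solutions, on the other hand, gives information when $m$ is
comparable to $N$. We shall connect these two ranges by an approximation that is
holomorphic in a power of $1/m$.

\begin{proof}
Assume that the formal solution converges for every entire $f$. The Fr\'echet
space of entire functions is then the union over $R=1,2,\dots$ of the closed
sets $\{f\colon\|q_k\|\le R^{k+1}\text{ for all }k\}$. By Baire's theorem one of
them has an interior point. We use the coordinates of Section \ref{cone} and fix
an integer $s_0\ge0$. By linearity, the solutions for the data
$f=\Sigma^{s_0}z^{m-2s_0}$, $m\ge2s_0$, satisfy
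\begin{equation}\label{baire}
\|q_{m+N}\|\le C^{m+N+1}.
\end{equation}
Note that $\|f\|\le1$ and $\Phi f=t^{s_0}$. Below, $N\ge1$ and
$M\ge\max(4(N+4p),s_0)$ are integers, and all constants are independent of
$m,M,N$.

\emph{Step 1: Truncated operators.}
Fix $\rho$ with $\max|t_j|<\rho<1$. Let $\delta>0$ be small, and put
$\varepsilon=\delta^{3/2}$. For $0\le j\le p$ let $W_j$ be the Banach algebra of
power series $\sum c_{s\beta}t^sy^\beta$ with norm
$\sum|c_{s\beta}|(s+1)^j\rho^s\delta^{|\beta|}$.

The map $w\mapsto\partial_t^p(P_ew)$ is an isomorphism $W_p\to W_0$, with bounds
independent of $\delta$. Indeed, it acts separately on the coefficient of each
$y^\beta$. To invert it, one integrates $p$ times, subtracts the Hermite
interpolant at the zeros of $\omega_e$, and divides by $P_e$. The division is
bounded because $g\mapsto(g-g(t_j))/(t-t_j)$ has norm at most $1/(\rho-|t_j|)$
on $W_p$, and $1/(1-\bar t_jt)\in W_p$.

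Let $0\le k'\le M$, let $\tau\in\bC$ satisfy $|\tau|\le\varepsilon/M$, and put
$k=1/\tau+k'$. We let $\tilde X,\tilde Y,\tilde Z$ act as
$X(k),\tau Y(k),\tau Z(k)$ on the monomials of degree at most $2M$, and as
$X_0,Y_0,Z_0$ on all others. On the former monomials,
\[
\tau l=1+O(\varepsilon),\quad\tau s=O(\varepsilon),\quad
\tau\,y\cdot\nabla_y=O(\varepsilon),\quad\tau\nabla_y=O(\varepsilon/\delta),
\]
and hence $\tau G=2\bar e+O(\sqrt\delta)$. Norms of operators on $W_j$ can be
tested on monomials. So $\tilde X,\tilde Y\colon W_j\to W_j$ (componentwise) and
$\tilde Z\colon W_{j+1}\to W_j$ differ from $X_0,Y_0,Z_0$ by $O(\sqrt\delta)$ in
norm. They are holomorphic in $\tau$ and equal $X_0,Y_0,Z_0$ at $\tau=0$. Also,
$X_0=e+t\bar e+O(\delta)$.

\emph{Step 2: The truncated recursion.}
Write $\sigma=a/b$ with positive integers $a,b$, and let $\tau=\eta^b$, where
$|\eta|\le\eta_0:=(\varepsilon/M)^{1/b}$. We have $T_0=\Delta^p\circ P$ and
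\[
T_d=\sum_{d(i,j,l)=d}A_{ijl}(x,D)\Delta^{p-j}\circ P,\qquad d\ge1.
\]
Thus $T_d$ is a linear combination of words in the letters $x_1,\dots,x_n$,
$D_1,\dots,D_n$, $\Delta$. Each word has at most $d+4p$ letters, at most $p$ of
which are $\Delta$, and the moduli of the coefficients have sum at most
$C^{d+1}$.

Let $0\le d\le r\le N$. When $T_d$ is applied to $\cP_{m+r-d}$, each letter acts
on a space $\cP_{m+k'}$, where $0\le k'\le N+2p$ is independent of $m$. Replace
the letter by the corresponding component of $\tilde X$, $\tilde Y$ or
$\tilde Z$ with this $k'$. Multiply the words that come from $A_{ijl}$ by
$\eta^{ad-b(l-j)}$. The exponent is a nonnegative integer, and it vanishes
exactly for the extremal terms. We obtain operators
$S_{d,r}(\eta)\colon W_p\to W_0$ that are holomorphic in $\eta$. By Step 1,
$S_{0,r}(\eta)$ is within $O(\sqrt\delta)$ of $(4\partial_t)^p\circ P_e$. For
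small $\delta$ we therefore have
\begin{equation}\label{Sbounds}
\|S_{d,r}(\eta)\|\le C^{d+1},\qquad\|S_{0,r}(\eta)^{-1}\|\le C.
\end{equation}
Put $\chi_0=t^{s_0}$ and $\chi_r=0$ for $r\ge1$, and define $w_r(\eta)\in W_p$
by
\begin{equation}\label{model}
\sum_{d=0}^rS_{d,r}(\eta)w_{r-d}(\eta)=\chi_r,\qquad0\le r\le N.
\end{equation}
These functions are holomorphic for $|\eta|\le\eta_0$, and \eqref{induction}
gives $\|w_N(\eta)\|_{W_p}\le C^{N+1}$. The operators $S_d:=S_{d,r}(0)$ do not
depend on $r,M,N$. Hence $w_r(0)$ does not depend on $M,N$.

\emph{Step 3: Comparison with the true solution.}
Let $K_0=\lceil4^b/\varepsilon\rceil$, let $m$ be an integer with
$K_0M\le m\le(K_0+1)M$, and take $\eta=m^{-1/b}\le\eta_0/4$. Put
$v_r:=m^{p-\sigma r}\Phi q_{m+r}$ for $r\le N$. For $|t|\le1$ and
$|y_i|\le\delta/\rho$, Proposition \ref{apriori} and \eqref{sup} give
\[
|v_r(t,y)|\le C^{N+1}m^{p+n}\exp(2nm\delta^2/\rho^2).
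\]
Since $m\delta^2\le(4^b+2)\sqrt\delta\,M$, the exponential is at most
$\rho^{-M/4}$ for small $\delta$. We now fix $\delta$, and allow constants to
depend on it. Let $v_r'$ be the sum of the terms of $v_r$ of degree greater than
$M$. By Cauchy's estimates,
\begin{equation}\label{tail}
\|v'_r\|_{W_p}\le C^{N+1}m^{p+n}\rho^{-M/4}\sum_{k>M}(k+1)^{p+n}\rho^k
\le C^{N+1}\rho^{M/2}.
\end{equation}

Suppose that $u\in\cP_{m+k'}$ and that $v$ agrees with $\Phi u$ up to degree
$J\le2M$. Then $\tilde Xv,\tilde Yv,\tilde Zv$ agree with $\Phi(xu)$,
$\Phi(\nabla u)/m$, $\Phi(\Delta u)/m$ up to degree $J-2$. Indeed, Proposition
\ref{chart} applies to the Gau\ss{} terms of $u$ with $s\le2M$, and the other
terms contribute only multiples of $t^{2M}$. We apply $m^{-\sigma r}\Phi$ to
\eqref{recursion} with $k=m+r$ and use this observation letter by letter. A word
from $A_{ijl}$ acquires the factor $m^{l-j-\sigma d}=\eta^{ad-b(l-j)}$. Since
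the words have at most $M/4$ letters, we find that
\[
E_r:=\sum_{d=0}^rS_{d,r}(\eta)v_{r-d}-\chi_r
\]
has no terms of degree at most $3M/2$. On the other hand, $\chi_r$ and
$S_{d,r}(\eta)(v_{r-d}-v'_{r-d})$ have degree at most $3M/2$. So $E_r$ is the
part of degree greater than $3M/2$ of $\sum_dS_{d,r}(\eta)v'_{r-d}$. By
\eqref{Sbounds} and \eqref{tail}, $\|E_r\|_{W_0}\le C^{N+1}\rho^{M/2}$.
Subtracting \eqref{model} and using \eqref{induction}, we get
\[
\|v_N-w_N(\eta)\|_{W_p}\le C^{N+1}\rho^{M/2}.
\]
Next, \eqref{baire}, \eqref{sup} and Cauchy's estimates show that
$\|v_N\|_{W_p}\le C^Mm^{-\sigma N}$. As $m\ge N$, we conclude that
\begin{equation}\label{small}
\|w_N(m^{-1/b})\|_{W_p}\le C^{N+1}\rho^{M/2}+C^MN^{-\sigma N}.
\end{equation}

\emph{Step 4: Extrapolation to $\eta=0$.}
Let $K\ge3$ be an integer. For large $N$ take $M=K^2N$ and $J=KN$. We use
\eqref{small} for $m=K_0M+Kj$, $1\le j\le J$. The corresponding values of
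$\eta/\eta_0$ are
\[
\zeta_j=\big(\varepsilon(K_0+j/J)\big)^{-1/b}\in(0,1/4],
\]
and $|\zeta_j-\zeta_{j'}|\ge c|j-j'|/J$. Hence the moduli at $0$ of the Lagrange
basis polynomials for these nodes have sum at most
\[
\sum_{j=1}^J\frac{(J/c)^{J-1}}{(j-1)!\,(J-j)!}=\frac{(2J/c)^{J-1}}{(J-1)!}
\le C^J.
\]
By Hermite's formula, the interpolation error at $0$ is at most
$\prod_j\zeta_j/(1-\zeta_j)\le3^{-J}$ times the maximum on the circle
$|\eta|=\eta_0$. Thus
\[
\|w_N(0)\|_{W_p}\le C^J\big(C^{N+1}\rho^{M/2}+C^MN^{-\sigma N}\big)
+3^{-J}C^{N+1},
\]
with $C$ independent of $K$. Since $\sigma>0$, it follows that
\[
\limsup_{N\to\infty}\|w_N(0)\|_{W_p}^{1/N}\le
C\max\big(C^K\rho^{K^2/2},\,3^{-K}\big).
\]
The left side does not depend on $K$, so it is zero.

\emph{Step 5: Conclusion.}
We have shown that $w=\sum_N\lambda^Nw_N(0)$ converges in $W_p$ for every
$\lambda\in\bC$. Only finitely many $S_d$ are nonzero, and \eqref{model} gives
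$\sum_d\lambda^dS_dw=t^{s_0}$. The $S_d$ contain no derivatives in $y$, so we
may set $y=0$. Given $\mu\ne0$, choose $\lambda=\exp(\sigma\log\mu)$. Then
$\lambda^d=\mu^{l-j}$ for the extremal terms, and the equation becomes
\[
4^p\Lambda^e_\mu\big(P_e\,w(\cdot,0)\big)=t^{s_0}.
\]
Now consider $\Lambda^e_\mu\circ P_e\colon W_p\to W_0$ on functions of $t$
alone. As $s_0$ was arbitrary, its range is dense. It is a compact perturbation
of the isomorphism $\partial_t^p\circ P_e$, because the inclusion
$W_p\subset W_{p-1}$ is compact. By the Fredholm alternative it is injective. An
eigenfunction $g$ would give the nonzero element $g/P_e$ of its kernel. Since
$\mu=0$ is never an eigenvalue, $(\Lambda^e,\omega_e)$ has no eigenvalues.
\end{proof}

It remains to choose $e$ suitably.

\begin{proposition}\label{nontrivial}
The set $V_L$ of those $e\in V$ for which $\Lambda^e_\mu$ is not identically
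$\partial_t^p$ is nonempty. If $n\ge3$, it is dense in $V$.
\end{proposition}

\begin{proof}
Let $A=A_{ijl}$ be an extremal term. No other extremal term has the same $j$ and
$l$. If $V_L$ is empty, homogeneity therefore gives $A(\bar\xi+t\xi,\xi)=0$ for
all $t$ and all null vectors $\xi\ne0$. As a function of two nonzero null
vectors, $A(\bar\zeta+t\xi,\xi)$ is holomorphic in $\xi$, antiholomorphic in
$\zeta$, and zero on the diagonal. Hence it vanishes near the diagonal. For
fixed $\xi$ the points $\bar\zeta+t\xi$ so obtained fill a neighborhood of
$\bar\xi$, since $\bar\xi\cdot\xi\ne0$ means that $\xi$ is transversal to the
cone at $\bar\xi$. So for every $x$ the harmonic polynomial $A(x,\cdot)$
vanishes on the null cone. It is then divisible by $\Sigma$ and hence zero, a
contradiction. For $n\ge3$ the real-analytic manifold $V$ is connected, and
density follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainL}{\rm(b)}]
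Fix $e\in V_L$, and let $F$ be the determinant belonging to $\Lambda^e$. By
Proposition \ref{eigen}(ii), $F(\mu_0,\omega)\ne1$ for some $\mu_0$ and some
$\omega=\prod_j(t-t_j)$ with $|t_j|<1$. In the coordinates of Section
\ref{cone}, we have $\omega=\omega_e$ for the elliptic form
\[
\prod_{j=1}^p\big(|\bar z-t_jz|^2+x_3^2+\dots+x_n^2\big),\qquad x\in\bR^n.
\]
The coefficients of $\omega_e$ are real-analytic functions of $P\in\cE$, because
the power sums of its zeros are given by integrals of $t^kP_e'/P_e$ over the
unit circle. So the equation $F(\mu_0,\omega_e)=1$ defines a proper
real-analytic subset of $\cE$. For all other $P$, Proposition \ref{eigen}(i) and
Theorem \ref{necessary} show that $(L,P)$ is divergent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainP}{\rm(b)}]
In view of Theorem \ref{mainL}(a), only the divergence has to be proved. Let
$V_P$ be the open set of $e\in V$ for which $\omega_e$ has at least two distinct
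zeros. If $e\notin V_P$, then \eqref{fejer} shows that $P=c|\bar z-t_1z|^{2p}$
on the real plane spanned by $\theta_1$ and $\theta_2$. For $n=2$ this is
excluded, so $V_P=V$. For $n\ge3$ the set $V_P$ is nonempty. Otherwise $P^{1/p}$
would be a quadratic form on every plane in $\bR^n$. It would then satisfy the
parallelogram identity and, being continuous, be a quadratic form on $\bR^n$.

By Proposition \ref{nontrivial}, there is in both cases an $e\in V_L\cap V_P$.
If $L$ has constant coefficients, then $i=0$ in \eqref{normal}. In that case
$\Lambda^e_\mu$ has constant coefficients, and all extremal terms satisfy
$(l-j)/j=\sigma/(1+\sigma)$. Thus Proposition \ref{eigen}(iii) applies under
either hypothesis of the theorem. By Proposition \ref{eigen}(i),
$(\Lambda^e,\omega_e)$ has an eigenvalue, and Theorem \ref{necessary} shows that
$(L,P)$ is divergent.
\end{proof}

\end{document}
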